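\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{construction}[subsection]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Iterated central extensions]{Residual nilpotence of iterated central extensions via graph groups}
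\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Residually nilpotent group, central extension, Baer invariant, commutator, right-angled Artin group, semidirect product}

\subjclass[2020]{20E26, 20F14, 20E22, 20F36, 20J05}

\begin{document}

\begin{abstract}
For every $k\geq 1$ we construct a finitely presented, residually torsion-free nilpotent group whose $k$-fold iterated central extensions are all residually nilpotent, while one of its $(k+1)$-fold iterated central extensions is not even residually finite. The case $k=1$ solves Problem~17.83 of the Kourovka Notebook, posed by Mikhailov.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this article is to show that \emph{residual nilpotence} may survive any prescribed number of arbitrary central extensions, and still be lost at the next one. We do this by constructing finitely presented groups in which a certain identity between the relators is forced in all finite quotients, but not in the group itself.

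Recall that a group is residually nilpotent when the terms of its lower central series have trivial intersection. Unlike nilpotence, this property is not stable under central extensions. One is thus led to the class $\Jj_k$ of those groups $G$ such that in every tower of central extensions
\begin{equation}\label{Tower}
E_k\longrightarrow E_{k-1}\longrightarrow\cdots\longrightarrow E_1\longrightarrow G
\end{equation}
the group $E_k$ is residually nilpotent. These classes form a descending chain
\[
\Jj_1\supseteq \Jj_2\supseteq \Jj_3\supseteq\cdots.
\]
In the Kourovka Notebook~\cite[Problem~17.83]{KM}, Mikhailov asks for a group whose central extensions are all residually nilpotent, but which has a central extension of a central extension that is not. In other words, the question is whether the first inclusion in the chain is strict.

Residual nilpotence of a single central extension is governed by Dwyer's filtration~\cite{Dwy75} of the Schur multiplier $H_2(G,\Z)$. In~\cite{Mik07}---see also~\cite{MP09}---Mikhailov extended this filtration to the Baer invariants and related it to iterated central extensions. He also found a finitely presented residually nilpotent group none of whose free $k$-central extensions is residually nilpotent. In that example, as in Deligne's central extensions of arithmetic groups which are not residually finite~\cite{Del78}, the residual property fails at the very first step. Likewise, the recent criteria~\cite{ARK26} for residual finiteness of the non-abelian exterior square of Brown and Loday~\cite{BL87} concern the first step, and are expressed in terms of $H_2(G,\Z)$. In order to separate $\Jj_1$ from $\Jj_2$ we need a group whose relators are all detected by a nilpotent quotient, so that the obstruction has to come from the \emph{identities between} those relators.

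Our main result, Theorem~\ref{Main}, implies that \emph{all} inclusions in the chain are strict, and that this is already so for finitely presented, residually torsion-free nilpotent groups. For each $k\geq 1$ we give such a group $G_k$ in $\Jj_k$, on $7k$ generators and eleven relators, together with a tower of $k+1$ central extensions of $G_k$ whose top is not residually finite. The kernels in this tower may all be taken equal to any given non-trivial cyclic group. The groups are obtained in the following steps.
\begin{enumerate}
\item In an integral Heisenberg group $T$, choose three cyclic subgroups whose product encodes the equation $(2l-1)(3l-1)=0$. This equation has a solution modulo every positive integer, but none in $\Z$.
\item Build a graph $\Lambda$ on the cosets of these subgroups, in such a way that its triangles correspond to the solutions. Then $\Lambda$ has no triangles, although triangles appear over each finite quotient of $T$.
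\item Let $G$ be the semidirect product of the graph group of $\Lambda$ with $T$. The absence of triangles allows us to prescribe the commutators along the edges freely in an extension of $G$. In a finite quotient, on the other hand, they are tied together by the Jacobi identity.
\item Replace each generator of $G$ by a commutator of weight $k$ in new letters. The resulting group is $G_k$. The substitution hides the Jacobi identity from the first $k$ central extensions.
\end{enumerate}
That a product of three subgroups of a finitely generated nilpotent group need not be closed in the profinite topology was discovered by Lennox and Wilson~\cite{LW79}; the first step is a variation on their idea. The semidirect products in the third step are instances of the \emph{graph-wreath products} of Kropholler and Martino~\cite{KM16}.

Section~\ref{Sec:Commutators} collects the commutator calculus we need, with a sufficient condition for a group to be in $\Jj_k$. In Section~\ref{Sec:Graph} we prove that certain semidirect products and amalgams are residually torsion-free nilpotent. The groups $G_k$ are defined in Section~\ref{Sec:Construction}. We treat their $k$-central extensions in Section~\ref{Sec:k} and their $(k+1)$-central extensions in Section~\ref{Sec:k+1}, which ends with the main theorem.

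\section{Commutators and iterated central extensions}\label{Sec:Commutators}
In this section we fix our conventions, and explain how a single inclusion in a free group controls all iterated central extensions of a given length.

We write $u^v=v^{-1}uv$ and $[u,v]=u^{-1}v^{-1}uv$. Longer commutators are left-normed, and all actions are right actions. The lower and upper central series of a group $E$ are denoted $\gamma_j(E)$ and $Z_j(E)$, where $\gamma_1(E)=E$ and $Z_0(E)=1$. For a normal subgroup $K\lhd E$ we put $[K,{}_0E]=K$ and $[K,{}_{j+1}E]=[[K,{}_jE],E]$. The Three Subgroups Lemma gives
\begin{equation}\label{Three}
[K,\gamma_j(E)]\leq [K,{}_jE].
\end{equation}

\begin{definition}[\cite{Mik07,MP09}]
An extension $1\to K\to E\to G\to 1$ is \emph{$k$-central} when $[K,{}_kE]=1$; equivalently, when $K\leq Z_k(E)$. Given a free presentation $G=F/R$, we write $R_j=[R,{}_jF]$ and call $F/R_k$ the associated \emph{free $k$-central extension} of $G$.
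\end{definition}

The $k$-central extensions of $G$ are precisely the composites of the towers~\eqref{Tower}. No finiteness condition is imposed on their kernels.

The next criterion is of the type studied in~\cite{Dwy75,Mik07}: its hypothesis says that the filtration which the lower central series induces on $R/R_k$ has finite length.

\begin{proposition}\label{Criterion}
Let $G=F/R$ be a free presentation such that $R\cap\gamma_m(F)\leq R_k$ for some $m>k$. Then every $k$-central extension $E$ of $G$ embeds into $G\times E/\gamma_m(E)$. In particular, if $G$ is residually nilpotent, then it lies in $\Jj_k$.
\end{proposition}
\begin{proof}
Let $K$ be the kernel of $E\to G$, and lift $F\to G$ to a homomorphism $\phi\colon F\to E$. Then $E=\phi(F)K$ and $\phi^{-1}(K)=R$, while $K\leq Z_{m-1}(E)$. By~\eqref{Three} and induction on $i\leq m$, multiplying the entries of a commutator $[u_1,\dots,u_i]$ by elements of $Z_{m-1}(E)$ does not change it modulo $Z_{m-i}(E)$. Taking $i=m$ we see that $\gamma_m(E)=\phi(\gamma_m(F))$. Hence
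\[
K\cap\gamma_m(E)=\phi(R\cap\gamma_m(F))\leq\phi(R_k)\leq[K,{}_kE]=1,
\]
which proves our claim.
\end{proof}

\subsection{Initial forms}\label{Initial}
Let $F$ be free on a finite set $X$, and let $M$ be the rational vector space with basis $X$. The Magnus embedding~\cite{MKS} sends $x\in X$ to the power series $1+x$. It takes $f\in\gamma_n(F)$ to $1+\tau_n(f)$ plus terms of degree greater than $n$, where
\[
\tau_n\colon\gamma_n(F)\to M^{\otimes n}
\]
is a homomorphism with kernel $\gamma_{n+1}(F)$, whose values have integer coefficients. For $f\in\gamma_n(F)$ and $f'\in\gamma_{n'}(F)$, the element $\tau_{n+n'}([f,f'])$ is the ring commutator $[\tau_n(f),\tau_{n'}(f')]$ in the tensor algebra of $M$.

\begin{example}\label{Example w}
Let $w=[s_1,\dots,s_k]$ for distinct letters $s_1$, \dots, $s_k\in X$; when $k=1$ this means that $w=s_1$. Then $\tau_k(w)$ is a linear combination of rearrangements of the word $s_1\cdots s_k$, and this word itself occurs with coefficient $1$. Since $F/\gamma_k(F)$ is torsion-free, it follows that $w$ is not a proper power. Hence the centraliser of $w$ in $F$ is $\gen{w}$.
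\end{example}

\section{Graph groups, semidirect products and amalgams}\label{Sec:Graph}
We now establish the two results from which residual torsion-free nilpotence of our examples will follow. Graphs are undirected, have no loops or multiple edges, and may be infinite.

\begin{definition}
The \emph{graph group}, or \emph{right-angled Artin group}, $A(\Lambda)$ of a graph $\Lambda$ with vertex set $V$ is generated by $V$, with one relator $[u,v]$ for each edge $\{u,v\}$.
\end{definition}

Two words in $V$ are called \emph{equivalent} when one is obtained from the other by repeatedly interchanging consecutive letters which are adjacent in $\Lambda$. The equivalence classes form a basis of the graded algebra $\Aa=\bigoplus_d\Aa_d$ over $\Q$ which is generated by $V$, subject to $uv=vu$ for each edge $\{u,v\}$.

\begin{lemma}[\cite{DK93,Cha07}]\label{Graph facts}
Let $\Lambda$ be a graph, $\Phi$ the free group on its vertices and $N_\Lambda$ the kernel of $\Phi\to A(\Lambda)$.
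\begin{enumerate}
\item The assignment $v\mapsto 1+v$ embeds $A(\Lambda)$ into the group of units of the completion $\prod_d\Aa_d$.
\item If $\Lambda$ has no triangles, then the defining presentation of $A(\Lambda)$ is aspherical, so that $N_\Lambda/[N_\Lambda,N_\Lambda]$ is a free $\Z A(\Lambda)$-module on the relators.
\end{enumerate}
\end{lemma}

These facts are usually stated for finite graphs. The general case follows, because $\Lambda$ is the directed union of its finite full subgraphs.

\begin{definition}
Let a group $B$ act on a set $V$. A function $V\to\Q$ is \emph{polynomial} when its translates span a finite-dimensional vector space on which $B$ acts unipotently, that is, with trivial composition factors. The polynomial functions form an algebra $\Pp(V)$ which contains the constants. We view elements of $\Pp(V)^{\otimes d}$ as functions on $V^d$.
\end{definition}

\begin{example}\label{Malcev}
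Let $B$ be finitely generated, torsion-free and nilpotent. Its Mal'cev completion $B^\Q$ has a central series with factors isomorphic to $\Q$. After choosing an element $u_i$ which represents a non-zero class in the $i$-th factor, each $t\in B^\Q$ is uniquely of the form $u_1^{t_1}\cdots u_h^{t_h}$ with $t_i\in\Q$. Products and rational powers are given by polynomials in these \emph{coordinates}, and every polynomial in the coordinates is a polynomial function for the action of $B$ by right translations---see~\cite{Hal69}.

Any $\lambda\neq 1$ in $B$ may serve as one of the $u_i$. The corresponding coordinate $\mu$ then satisfies $\mu(\lambda^qt)=q+\mu(t)$, so that the fibres of $t\mapsto\lambda^{-\mu(t)}t$ are the cosets $\lambda^\Q t$. It follows that the polynomial functions on the coset space $(\lambda^\Q\cap B)\backslash B$ separate its points.
\end{example}

\begin{proposition}\label{Semidirect}
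Let a finitely generated torsion-free nilpotent group $B$ act on a graph $\Lambda$ with vertex set $V$. Suppose that
\begin{enumerate}[{\rm (P.1)}]
\item $\Pp(V)$ separates the points of $V$;
\item for any two distinct non-adjacent vertices $u$ and $v$, some $\varphi\in\Pp(V)^{\otimes 2}$ vanishes on all ordered pairs of adjacent vertices, but not on $(u,v)$.
\end{enumerate}
Then $A(\Lambda)\rtimes B$ is residually torsion-free nilpotent.
\end{proposition}
\begin{proof}
Elements outside $A(\Lambda)$ survive in $B$, so consider $1\neq g\in A(\Lambda)$. By Lemma~\ref{Graph facts}, the expansion of $g$ has a non-zero component $g_d\in\Aa_d$ for some $d\geq 1$. Let $\Ii$ be the algebra of those functions in $\Pp(V)^{\otimes d}$ which are constant on equivalence classes of words. We first show that $\Ii$ separates these classes.

Take two inequivalent words of length $d$, and let $U$ be the finite set of their letters. By (P.1), for each $v\in U$ there is a $\psi_v\in\Pp(V)$ whose restriction to $U$ is the characteristic function of $v$. The function
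\[
(x_1,\dots,x_d)\mapsto\sum_i\psi_v(x_i)
\]
lies in $\Ii$ and counts the occurrences of $v$ in a word in $U$. So we may assume that each letter occurs equally often in the two words. Then there are distinct non-adjacent $u$, $v\in U$ such that deleting all other letters leaves two different words. Indeed, otherwise the initial letter of the first word could be moved to the front of the second one, and by induction on the length the words would be equivalent.

Choose $\varphi$ as in (P.2). After multiplying it by a scalar multiple of $\psi_u\otimes\psi_v$, we may assume that its restriction to $U\times U$ is the characteristic function of $(u,v)$. Since $\varphi$ vanishes on adjacent pairs, the functions
\[
(x_1,\dots,x_d)\mapsto\sum_j\psi_v(x_j)\Bigl(\sum_{i<j}\varphi(x_i,x_j)\Bigr)^m,\qquad m\geq 1,
\]
lie in $\Ii$. On a word in $U$, they are the power sums of the list which records, for each occurrence of $v$, how many occurrences of $u$ precede it. This list is non-decreasing, so it is determined by its length and its power sums. As our two words have different lists, one of these functions separates them.

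An algebra of functions which contains the constants and separates points takes arbitrary values on any finite set. Hence some $f\in\Ii$, viewed as a linear form on $\Aa_d$, satisfies $f(g_d)\neq 0$. Choose a finite-dimensional $B$-stable subspace $\Pp_0$ of $\Pp(V)$ such that $f\in\Pp_0^{\otimes d}$. Its dual $\Pp_0^*$ is a unipotent $B$-module, spanned by the evaluations $\bar v$ at the vertices $v$. Let $\Aa'$ be the quotient of the tensor algebra of $\Pp_0^*$ by the ideal generated by the tensors of degree $d+1$ and the elements $\bar u\bar v-\bar v\bar u$, where $\{u,v\}$ is an edge. The form $f$ factors through the map $\Aa_d\to\Aa'_d$ induced by $v\mapsto\bar v$. Thus $g$ has a non-trivial image under the homomorphism
\[
A(\Lambda)\rtimes B\to(1+\Aa'_{\geq 1})\rtimes B
\]
which sends $v$ to $1+\bar v$ and is the identity on $B$. The subgroups $1+\Aa'_{\geq i}$ form a finite central series of $1+\Aa'_{\geq 1}$, whose factors are rational vector spaces with a unipotent action of $B$. Therefore the codomain is torsion-free and nilpotent.
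\end{proof}

Applied to a graph without edges, this allows us to turn a generator of a group into a commutator.

\begin{proposition}\label{Amalgam}
Let $A$ be a finitely generated, residually torsion-free nilpotent group. Let $s\in A$, and suppose that there is a homomorphism $\mu\colon A\to\Z$ with $\mu(s)=1$. Let $F_s$ be free on $s_1$, \dots, $s_k$ and put $w=[s_1,\dots,s_k]$. Then the amalgam $A*_{s=w}F_s$ is residually torsion-free nilpotent.
\end{proposition}
\begin{proof}
The map $u\mapsto w^{\mu(u)}$ on $A$ extends to a retraction of the amalgam onto $F_s$, which takes care of the non-trivial powers of $w$. Any element $g$ outside $\gen w$ is a non-empty product of \emph{syllables}, taken alternately from $A\setminus\gen s$ and $F_s\setminus\gen w$.

Choose a torsion-free nilpotent quotient $\bar A$ of $A$ through which $\mu$ factors, and in which $u\neq s^{\mu(u)}$ for each syllable $u\in A$. Then no such syllable is a rational power of $s$ in $\bar A$. By Example~\ref{Example w}, there is a quotient $\bar F=F_s/\gamma_m(F_s)$ with $m>k$ in which no syllable from $F_s$ commutes with $w$.

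Next we embed $\bar A$ into a finitely generated torsion-free nilpotent group $\tilde A$ in which $s=[u_1,\dots,u_k]$ for suitable $u_i$. View $\bar A$ as a group of upper unitriangular rational matrices~\cite{Hal69}. Consider the group of those functions from $\Z$ to the unitriangular matrices of that size whose $(i,j)$-entry, for $i<j$, is a polynomial of degree at most $k(j-i)$. It contains $\bar A$ as a group of constant functions, as well as the function
\[
u_1\colon n\mapsto s^{\binom{n}{k-1}}.
\]
The shift $f^\sigma(n)=f(n+1)$ acts unipotently on each superdiagonal, so the semidirect product of this group with an infinite cyclic group $\gen\sigma$ is torsion-free and nilpotent. For $u_2=\cdots=u_k=\sigma$ we have $[u_1,\dots,u_k]=s$, because each commutator with $\sigma$ takes the forward difference of the exponent. Let $\tilde A$ be generated by $\bar A$ and the $u_i$.

Now put $B=\tilde A\times\bar F$, and define $\pi\colon A*_{s=w}F_s\to B$ by
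\[
\pi(u)=(u,w^{\mu(u)})\quad\text{for $u\in A$},\qquad\qquad \pi(s_i)=(u_i,s_i).
\]
Write $\lambda=\pi(s)=\pi(w)$ and $D=\lambda^\Q\cap B$. By our choices, no syllable of $g$ is sent into $D$. The HNN extension
\[
B^*=\gen{B,\ \theta\mid [\theta,D]=1}
\]
is the semidirect product $A(\Lambda)\rtimes B$, where $\Lambda$ is the graph on $D\backslash B$ without edges. Here (P.1) holds by Example~\ref{Malcev}, and (P.2) holds with $\varphi=1$. So $B^*$ is residually torsion-free nilpotent. The homomorphisms $u\mapsto\pi(u)$ on $A$ and $u\mapsto\pi(u)^\theta$ on $F_s$ agree on the amalgamated subgroup. By Britton's Lemma~\cite{LS77}, the induced homomorphism to $B^*$ does not kill $g$.
\end{proof}

\section{Construction of the groups}\label{Sec:Construction}

\subsection{The Heisenberg group}
Let $T$ be the group with generators $x$, $y$, $x'$, $y'$ and relators
\begin{equation}\label{Rel T}
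[x,x'],\qquad [x,y'],\qquad [y,x'],\qquad [y,y'],\qquad [x,y][x',y']^{-1}.
\end{equation}
The element $[x,y]=[x',y']$ commutes with all four generators, and $T$ is the five-dimensional integral Heisenberg group. It is torsion-free and nilpotent of class two, its abelianisation is $\Z^4$, and $[x,y]$ has infinite order. We shall use the words
\[
z=[x,y],\qquad \alpha=x,\qquad \beta=y^{12}x',\qquad \delta=\alpha\beta z^{-1}.
\]
In $T$ we have $[\alpha,\beta]=z^{12}$, so that $\delta^l=\alpha^l\beta^lz^{-6l(l-1)-l}$ and
\begin{equation}\label{Quadratic}
z^{-1}\delta^l\beta^{-l}\alpha^{-l}=z^{-(2l-1)(3l-1)}\qquad\text{for all $l\in\Z$.}
\end{equation}
Note that any two of $\alpha$, $\beta$, $\delta$ are part of a basis of the abelianisation of $T$.

\begin{construction}\label{Construction G}
Let $G$ be the group generated by $S=\{x,y,x',y',a,b,c\}$, with the five relators~\eqref{Rel T}, the three relators
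\begin{equation}\label{Rel vertices}
[a,\alpha],\qquad [b,\beta],\qquad [c,\delta]
\end{equation}
and the three relators
\begin{equation}\label{Rel edges}
r_1=[a,b],\qquad r_2=[b,c],\qquad r_3=[c,a^{z^{-1}}].
\end{equation}
We write $r_4$, \dots, $r_{11}$ for the relators in~\eqref{Rel T} and~\eqref{Rel vertices}. On their own, these eight present the semidirect product $\Phi\rtimes T$, where $\Phi$ is free on the $T$-set
\[
V=\gen\alpha\backslash T\ \sqcup\ \gen\beta\backslash T\ \sqcup\ \gen\delta\backslash T.
\]
The three cosets of $t\in T$ correspond to the conjugates $a^t$, $b^t$ and $c^t$; we denote them by $a_t$, $b_t$ and $c_t$. It follows that
\[
G=A(\Lambda)\rtimes T,
\]
where $\Lambda$ is the graph on $V$ with edges
\[
\{a_t,b_t\},\qquad\{b_t,c_t\},\qquad\{c_t,a_{z^{-1}t}\}\qquad\text{for $t\in T$.}
\]
Since $\gen\alpha$, $\gen\beta$ and $\gen\delta$ have pairwise trivial intersections, no edge is listed twice.
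\end{construction}

\begin{lemma}\label{No triangles}
The graph $\Lambda$ has no triangles.
\end{lemma}
\begin{proof}
A triangle has one vertex in each of the three orbits. After a translation, its edges are $\{a_1,b_1\}$, $\{b_t,c_t\}$ and $\{c_{t'},a_{z^{-1}t'}\}$, where $b_t=b_1$, $c_{t'}=c_t$ and $a_{z^{-1}t'}=a_1$. This means that $t=\beta^j$, $t'=\delta^l\beta^j$ and $z^{-1}\delta^l\beta^j\alpha^i=1$ for certain integers $i$, $j$, $l$. Passing to the abelianisation we find $i=j=-l$. Now~\eqref{Quadratic} gives $(2l-1)(3l-1)=0$, which is impossible.
\end{proof}

\begin{lemma}\label{G is RTFN}
The group $G$ is residually torsion-free nilpotent.
\end{lemma}
\begin{proof}
We check the conditions of Proposition~\ref{Semidirect}. The characteristic functions of the three orbits are polynomial. They separate vertices in different orbits, and they yield (P.2) for two vertices in the same orbit.

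Choose homomorphisms $\mu$, $\nu\colon T\to\Z$ with $\mu(\alpha)=\nu(\beta)=1$ and $\mu(\beta)=\nu(\alpha)=0$. The coordinates of $\alpha^{-\mu(t)}t$ are polynomial functions of the vertex $a_t$, and they separate the vertices in this orbit. The other two orbits are treated likewise, which proves (P.1).

The vertices $a_t$ and $b_{t'}$ are adjacent if and only if $h=tt'^{-1}$ lies in $\gen\alpha\gen\beta$, which happens if and only if
\[
\alpha^{-\mu(h)}h\beta^{-\nu(h)}=1.
\]
The coordinates of the left-hand side are polynomials in those of $t$ and $t'$, and they only depend on $a_t$ and $b_{t'}$. Extended by zero to the remaining pairs of orbits, they are elements of $\Pp(V)^{\otimes 2}$ which vanish on all adjacent pairs. At a non-adjacent pair $(a_t,b_{t'})$, at least one of them is non-zero. The same argument applies to the other cases: $b_t$ and $c_{t'}$ are adjacent if and only if $tt'^{-1}\in\gen\beta\gen\delta$, while $a_t$ and $c_{t'}$ are adjacent if and only if $ztt'^{-1}\in\gen\alpha\gen\delta$. For pairs in the opposite order we interchange the variables.
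\end{proof}

\begin{construction}\label{Construction Gk}
Fix $k\geq 1$. For each $s\in S$, let $F_s$ be free on new letters $s_1$, \dots, $s_k$ and put $w_s=[s_1,\dots,s_k]$. Let $X$ be the set of these $7k$ letters and $F$ the free group on $X$. From now on we also read words in $S$ as elements of $\gamma_k(F)$, by substituting $w_s$ for $s$. Let $R$ be the normal closure in $F$ of $r_1$, \dots, $r_{11}$, and put
\[
G_k=F/R.
\]
Thus $G_1\cong G$. Since the $r_i$ are products of commutators of words in $S$, we have $R\leq\gamma_{2k}(F)$.
\end{construction}

\begin{proposition}\label{Gk is RTFN}
The group $G_k$ is residually torsion-free nilpotent.
\end{proposition}
\begin{proof}
It is obtained from $G$ by successively adjoining the seven groups $F_s$, with the relations $s=w_s$. At the stage where $F_s$ is to be adjoined, the group at hand admits a homomorphism to $\Z$ which sends $s$ to $1$ and all other generators to $0$. In particular $s$ has infinite order, so that each step is an amalgam as in Proposition~\ref{Amalgam}. The result now follows from Lemma~\ref{G is RTFN}.
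\end{proof}

\section{The $k$-central extensions}\label{Sec:k}
Our aim here is to verify the hypothesis of Proposition~\ref{Criterion} for the presentation $G_k=F/R$. We use the notation of~\ref{Initial}, and write $\rho_i=\tau_{2k}(r_i)\in M^{\otimes 2k}$.

\begin{lemma}\label{Independence}
For $0\leq j<k$, the elements $[\rho_i,v_1,\dots,v_j]$ of $M^{\otimes(2k+j)}$, where $1\leq i\leq 11$ and $v_1$, \dots, $v_j\in X$, are linearly independent.
\end{lemma}
\begin{proof}
As words in $S$, the relators have the quadratic initial forms
\begin{gather*}
[a,b],\quad [b,c],\quad [c,a],\quad [a,x],\quad [b,12y+x'],\quad [c,x+12y+x'],\\
[x,x'],\quad [x,y'],\quad [y,x'],\quad [y,y'],\quad [x,y]-[x',y'].
\end{gather*}
No monomial occurs in two of these, so they are linearly independent. The $\rho_i$ are obtained from them by substituting $\tau_k(w_s)$ for $s$.

Order $X$ in such a way that $s_1>\cdots>s_k$ for each $s\in S$, and order words of equal length lexicographically. By Example~\ref{Example w}, the largest word in $\tau_k(w_s)$ is $\omega_s=s_1\cdots s_k$. Hence the largest word in $\tau_k(w_s)\tau_k(w_{s'})$ is $\omega_s\omega_{s'}$, and these words are different for different pairs $(s,s')$. It follows that the $\rho_i$ are linearly independent, and that their span $W$ has a basis whose elements have distinct largest words, all of the form $\omega_s\omega_{s'}$.

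Each letter of $X$ occurs in exactly one of the $\omega_s$, and in exactly one position. So two different occurrences of words $\omega_s$ in a given word never overlap, and a word of length less than $3k$ contains at most two of them. Consequently, if $u$ and $v$ are words of total length $j$, then $u\omega_s\omega_{s'}v$ determines $u$, $s$, $s'$ and $v$. Comparing largest words, we see that the multiplication map
\[
\bigoplus_{n=0}^{j}M^{\otimes n}\otimes W\otimes M^{\otimes(j-n)}\longrightarrow M^{\otimes(2k+j)}
\]
is injective. The element $[\rho_i,v_1,\dots,v_j]$ lies in its image, and has component $\rho_i\otimes v_1\cdots v_j$ in the summand $n=0$. These components are linearly independent.
\end{proof}

\begin{proposition}\label{Filtration}
We have $R\cap\gamma_{3k}(F)=R_k$.
\end{proposition}
\begin{proof}
The subgroup $R_j$ lies in $\gamma_{2k+j}(F)$, and it is the normal closure of the commutators $[r_i,v_1,\dots,v_j]$ with $v_1$, \dots, $v_j\in X$. As $F$ acts trivially on $R_j/R_{j+1}$, these commutators generate this abelian group. The homomorphism
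\[
R_j/R_{j+1}\to M^{\otimes(2k+j)}
\]
induced by $\tau_{2k+j}$ takes them to the elements considered in Lemma~\ref{Independence}. Hence it is injective for $j<k$, which means that $R_j\cap\gamma_{2k+j+1}(F)=R_{j+1}$. Starting from $R\cap\gamma_{2k}(F)=R_0$, induction gives $R\cap\gamma_{2k+j}(F)=R_j$ for all $j\leq k$.
\end{proof}

\section{The $(k+1)$-central extensions}\label{Sec:k+1}
We keep the notation of Construction~\ref{Construction Gk}, and consider the element
\[
\xi=[r_1,c]\,[r_2,a]\,[r_3,b]
\]
of $F$. By~\eqref{Three} it lies in $R_k$. We show that its class in $F/R_{k+1}$ dies in every finite quotient, and then that this class is non-trivial.

\begin{proposition}\label{Dies}
Every homomorphism from $F/R_{k+1}$ to a finite group kills $\xi$.
\end{proposition}
\begin{proof}
Let $P$ be a finite quotient of $F/R_{k+1}$, and write $H$, $N$ and $Z$ for the images in $P$ of $\gamma_k(F)$, $R$ and $R_k$. All words in $S$ represent elements of $H$, and $Z\leq N\leq H$. The subgroup $Z$ is central in $P$. From~\eqref{Three} and $2k\geq k+1$ we obtain
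\begin{equation}\label{Centralities}
[N,H]\leq Z\qquad\text{and}\qquad [N,[H,H]]=1.
\end{equation}

By the Chinese Remainder Theorem there is an integer $l$ such that $3l-1$ is divisible by the $2$-part of $|P|$, and $2l-1$ by its odd part. Then $z^{(2l-1)(3l-1)}=1$ in $P$. Put
\[
t=\beta^{-l},\qquad t'=\delta^l\beta^{-l},\qquad c'=c^{t}.
\]
The defining relations of $G$ hold in $P/N$. So~\eqref{Quadratic} gives $z^{-1}t'\equiv\alpha^l$ modulo $N$, and with~\eqref{Rel vertices} we find
\[
b^t\equiv b,\qquad c^{t'}\equiv c',\qquad a^{z^{-1}t'}\equiv a\pmod N.
\]
By~\eqref{Centralities}, the group $N/Z$ is central in $H/Z$. Hence modulo $Z$ we have
\[
r_2\equiv r_2^{t}=[b^t,c']\equiv[b,c']\qquad\text{and}\qquad r_3\equiv r_3^{t'}=[c^{t'},a^{z^{-1}t'}]\equiv[c',a].
\]
Since moreover $r_1=[a,b]$, the elements $a$, $b$ and $c'$ of $H$ commute modulo $N$. Again by~\eqref{Centralities}, they generate a nilpotent group of class at most three. In such a group the Jacobi identity
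\[
[[a,b],c']\,[[b,c'],a]\,[[c',a],b]=1
\]
holds. As $Z$ is central, this reads $[r_1,c'][r_2,a][r_3,b]=1$. Finally, $c'=c[c,t]$ where $[c,t]\in[H,H]$ centralises $N$, so that $[r_1,c']=[r_1,c]$. Thus $\xi=1$ in $P$.
\end{proof}

\subsection{A uniserial action}\label{Module}
Let $C$ be a non-trivial cyclic group, viewed as a quotient ring of $\Z$, and let $K$ be the free $C$-module on $e_0$, \dots, $e_k$. Let the letter $c_i\in X$ act on $K$ by sending $e_{i-1}$ to $e_{i-1}+e_i$ and fixing the other basis vectors. Let all letters outside $F_c$ act trivially. By the commutator formula for elementary matrices, $w_c$ sends $e_0$ to $e_0+e_k$ and fixes $e_1$, \dots, $e_k$.

Each relator which involves $c$ is the commutator of $c$ with a word that acts trivially. So $K$ is a $G_k$-module. It is also a $G$-module, on which $c$ acts as $w_c$ does, while $a$, $b$ and $T$ act trivially. The submodules $\gen{e_i,\dots,e_k}$ form a series of length $k+1$ in $K$, whose factors are copies of $C$ with trivial action. The element $e_0$ generates $K$ as a $G_k$-module.

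\begin{proposition}\label{Survives}
There is an extension
\[
1\longrightarrow K\longrightarrow E\longrightarrow G_k\longrightarrow 1
\]
which induces the action of~\ref{Module}, together with a surjection $F\to E$ over $G_k$ that sends $r_1$ to $e_0$ and kills $r_2$, \dots, $r_{11}$. This surjection kills $R_{k+1}$ and sends $\xi$ to $e_k$.
\end{proposition}
\begin{proof}
We first construct an extension of $G=(\Phi\rtimes T)/N_\Lambda$. By Lemma~\ref{No triangles} and Lemma~\ref{Graph facts}, there is a unique $\Phi$-equivariant homomorphism $\eta\colon N_\Lambda\to K$ such that
\[
\eta[a_t,b_t]=e_0,\qquad\eta[b_t,c_t]=0,\qquad\eta[c_t,a_{z^{-1}t}]=0
\]
for all $t\in T$. The group $T$ permutes each of these three families of relators, and vertices in the same $T$-orbit act in the same way on $K$. Hence, for $t\in T$, the map $n\mapsto\eta(n^t)$ has the properties which characterise $\eta$, so that it equals $\eta$. Since $T$ acts trivially on $K$, this shows that $\eta$ is equivariant for all of $\Phi\rtimes T$.

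In $K\rtimes(\Phi\rtimes T)$, the subgroups $K$ and $N_\Lambda$ commute. By equivariance, the elements $n\,\eta(n)^{-1}$ with $n\in N_\Lambda$ form a normal subgroup, which meets $K$ trivially. The quotient $E'$ is an extension of $G$ by $K$. It contains lifts of the generators in $S$, denoted by the same letters, on which $r_1$ takes the value $e_0$ and the other relators vanish.

Each $s\in S$ has infinite order in $G$, so $K$ and $s$ generate a subgroup $K\rtimes\gen s$ of $E'$. As $s$ and $w_s$ act in the same way on $K$, we may identify it with the subgroup $K\rtimes\gen{w_s}$ of $K\rtimes F_s$. Let $E$ be obtained from $E'$ by amalgamating the seven groups $K\rtimes F_s$ along these subgroups. Then $K$ embeds into $E$. It is normal, being normal in each factor, and $E/K$ is the corresponding amalgam of $G$ with the $F_s$, which is $G_k$.

The inclusions $F_s\to K\rtimes F_s$ define a homomorphism $F\to E$ which sends $w_s$ to $s$. So it has the required values on the relators, and it is surjective because $e_0$ generates the module $K$. It kills $R_{k+1}$ since $[K,{}_{k+1}E]=1$, and it sends $\xi$ to $[e_0,c]=e_k$.
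\end{proof}

We now have all the ingredients of our main result.

\begin{theorem}\label{Main}
For every $k\geq 1$, the group $G_k=F/R$ of Construction~\ref{Construction Gk}, which has $7k$ generators and eleven relators, is residually torsion-free nilpotent. Furthermore:
\begin{enumerate}
\item every $k$-central extension $E$ of $G_k$ embeds into $G_k\times E/\gamma_{3k}(E)$, and is therefore residually nilpotent;
\item for every non-trivial cyclic group $C$, there is a tower of central extensions
\[
E_{k+1}\longrightarrow E_k\longrightarrow\cdots\longrightarrow E_1\longrightarrow G_k,
\]
each with kernel $C$, in which $E_{k+1}$ is neither residually finite nor residually nilpotent;
\item the free $(k+1)$-central extension $F/R_{k+1}$ is neither residually finite nor residually nilpotent.
\end{enumerate}
\end{theorem}
\begin{proof}
The first claim is Proposition~\ref{Gk is RTFN}, and (1) combines Proposition~\ref{Filtration} with Proposition~\ref{Criterion}. For (2), take the group $E$ of Proposition~\ref{Survives}, and put $E_{k+1}=E$ and $E_i=E/\gen{e_i,\dots,e_k}$ for $1\leq i\leq k$. Every finite quotient of $E$ is a finite quotient of $F/R_{k+1}$. By Proposition~\ref{Dies} it kills the image $e_k$ of $\xi$, which is non-trivial in $E$. Hence neither $E$ nor $F/R_{k+1}$ is residually finite. Both groups are finitely generated, and finitely generated nilpotent groups are residually finite. So they are not residually nilpotent either, which proves (2) and (3).
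\end{proof}

\begin{corollary}
For every $k\geq 1$, the inclusion $\Jj_k\supseteq\Jj_{k+1}$ is strict. In particular, all central extensions of the group $G$ of Construction~\ref{Construction G} are residually nilpotent, whereas some central extension of a central extension of $G$ is not.\qed
\end{corollary}

\begin{remark}
The same groups settle the corresponding question for residual finiteness. By Theorem~\ref{Main}, every finitely generated $k$-central extension of $G_k$ is residually finite, while some $(k+1)$-central extension with a kernel of order $2^{k+1}$ is not.
\end{remark}

\end{document}
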